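\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Ill-posedness for 2D ideal MHD and Euler]{Instantaneous shock formation for the 2D ideal MHD system in $H^{\frac{11}{6}-}(\R^2)$ and for the 2D compressible Euler equations in $H^{\frac74}(\R^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, near every uniform magnetic field, the 2D ideal compressible MHD system is ill-posed through instantaneous shock formation in $H^s(\R^2)$ for all $s<\frac{11}{6}$. The previously known range was $s<\frac74$. For the 2D compressible Euler equations we reach the isotropic endpoint $H^{\frac74}$ with irrotational isentropic data, which is optimal in that class. Without a background field, both systems also exhibit norm inflation for all $1<s\le2$.
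\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

A perfectly conducting polytropic gas in the plane obeys the ideal compressible MHD system
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_t\varrho+\nabla\cdot(\varrho u)=0,\\
&\varrho(\p_t+u\cdot\nabla)u+\nabla p+\tfrac12\nabla|H|^2-H\cdot\nabla H=0,\\
&(\p_t+u\cdot\nabla)H-H\cdot\nabla u+H\,\nabla\cdot u=0,\\
&(\p_t+u\cdot\nabla)S=0,
\end{aligned}\right.
\end{equation}
together with the constraint $\nabla\cdot H=0$. The unknown $W=(\varrho,u,H,S)$ consists of the density, velocity, magnetic field and entropy. The pressure is $p=Ae^S\varrho^\gamma$ with $A>0$ and $\gamma>1$, and the permeability has been absorbed into $H$. Solutions with $H\equiv0$ are those of the compressible Euler equations. We work near the equilibrium
\[
\bar W=(1,0,\bar H,0),\qquad \bar H=(\kappa,0),\qquad\kappa\in\R.
\]
We write $c=\sqrt{\p_\varrho p}$ for the sound speed and $\bar c=\sqrt{A\gamma}$ for its value at $\bar W$.

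The question studied here is for which $s$ an arbitrarily small $H^s$ perturbation of $\bar W$ can form a shock in an arbitrarily short time. For irrotational isentropic gas flow we show that the answer is exactly $s\le\frac74$. For MHD we show that the range is strictly larger.

\subsection{Background and history}
The system \eqref{MHD} is symmetrizable hyperbolic, hence locally well-posed in $H^s(\R^2)$ for $s>2$; see \cite{Majda}. Smith--Tataru \cite{ST} lowered this condition to $s>\frac74$ for 2D quasilinear wave equations. Zhang \cite{Z1,Z2} reached the same exponent for the velocity and density in the isentropic Euler equations, under additional regularity of the vorticity.

Counterexamples based on shocks go back to Lindblad \cite{Lind} in three dimensions. An--Chen--Yin \cite{ACY3} extended them to 3D MHD in $H^2$. In two dimensions, Ohlmann \cite{Ohl} reached the Smith--Tataru exponent for a model equation, up to a logarithmic loss.

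The closest work to ours is An--Chen--Yin \cite{ACY}. For the Euler equations, and for \eqref{MHD} with small $\kappa$, they prove instantaneous shock formation in $H^s$ for $s<\frac74$ and in the anisotropic spaces $H^{\frac74-\epsilon,\epsilon}$. In $H^{\frac74}$ itself they obtain small data or short lifespan, and they leave open whether both can hold together.

These constructions need plane symmetry in the whole domain of dependence of the singularity. That domain is dictated by the fastest wave, whose characteristic cone is strictly convex. The slow magnetosonic wave behaves differently. Its slowness curve has inflection points, which correspond to the classical cusps of its wave front \cite{CH}. We build our shocks in such a direction.

For the 2D incompressible Euler equations, norm inflation is due to Bourgain--Li \cite{BL} in $H^2$ and to C\'ordoba--Mart\'inez-Zoroa--O\.za\'nski \cite{CMO} in $H^s$, $1<s<2$.

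\subsection{Main results}
We use the notion of ill-posedness of \cite{ACY}. Domains of determinacy are defined in Appendix \ref{FSP}, and $\cD_t$ denotes the $t$-slice of $\cD$.

\begin{defn}\label{def}
\emph{Instantaneous shock formation holds in $H^s$} if the following is true for every $\eta>0$. There are smooth data $W_0$, equal to $\bar W$ for $|x|\ge\eta$, with
\[
\nabla\cdot H_0=0,\qquad \|W_0-\bar W\|_{H^s(\R^2)}<\eta .
\]
These data launch a smooth solution $W$ on a domain of determinacy $\cD\subset[0,T_\eta^*)\times\{|x|<\eta\}$, and
\begin{itemize}
\item[i)] $T^*_\eta<\eta$, and $|W-\bar W|<\eta$ on $\cD$;
\item[ii)] $\|\nabla\varrho\|_{L^2(\cD_t)}\to\infty$ and $\|\nabla u_1\|_{L^2(\cD_t)}\to\infty$ as $t\to T^*_\eta$.
\end{itemize}
\end{defn}

\begin{thm}\label{thmMHD}
For every $\kappa\in\R$ and every $s<\frac{11}6$, instantaneous shock formation holds in $H^s(\R^2)$ for the MHD system \eqref{MHD}, with isentropic data. In particular, it holds in the isotropic space $H^{\frac74}$.
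\end{thm}

\begin{rmk}
The exponent can be read off as follows. A wave of amplitude $\e$ and thickness $\e$ breaks in unit time, provided it is wide enough not to diffract first. In general this requires width $\e^{1/2}$, and the $H^s$ norm is then $\e^{\frac74-s}$. In a direction of inflection, width $\e^{2/3}$ suffices, and the norm is $\e^{\frac{11}6-s}$.
\end{rmk}

\begin{rmk}
Fast waves cross such a packet long before it breaks, so the problem cannot be reduced to one dimension. We prescribe a plane wave only during the last $\e$ units of time and solve backward. The energy estimate then loses a fixed power of $\e$. We compensate with an approximate solution whose accuracy is an arbitrary power of $\e$, all the way to time $1-\e$.

Three known ideas enter: weakly nonlinear geometric optics and its justification through high-order approximations \cite{HK,Gues}, Alinhac's unfolding of a shock by a characteristic variable \cite{Al}, and the backward construction of singular solutions, as in Merle \cite{Merle}.
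\end{rmk}

Without a magnetic field we settle the endpoint.

\begin{thm}\label{thmE}
For the 2D compressible Euler equations, instantaneous shock formation holds in $H^{\frac74}(\R^2)$, with isentropic and irrotational data.
\end{thm}

\begin{rmk}
Theorem \ref{thmE} is sharp. By \cite{Z2}, for $s>\frac74$, small isentropic irrotational data in $H^s$ have solutions with $\nabla W\in L^4_tL^\infty_x$ on a uniform time interval.
\end{rmk}

\begin{rmk}
Apply Theorem \ref{thmMHD} with summable $\eta_j$ and with $s_j\uparrow\frac{11}6$, and translate the perturbations into disjoint balls of a bounded set. Their sum lies in $H^s$ for all $s<\frac{11}6$. By Lemma \ref{uniq}, for no $T>0$ does this datum have a continuous solution on $[0,T]$ with $\nabla W\in L^\infty_tL^2_x\cap L^1_tL^\infty_x$. Theorem \ref{thmE} gives such a datum in $H^{\frac74}$ for the Euler equations.
\end{rmk}

We do not know whether Theorem \ref{thmMHD} extends to $\frac{11}6\le s\le2$. If one asks only for norm inflation, and $\kappa=0$, this gap can be closed by transferring the results of \cite{BL,CMO} through the low Mach number limit.

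\begin{thm}\label{thmI}
Let $1<s\le2$ and $\eta>0$. There is $u_0\in C_c^\infty$ with $\|u_0\|_{H^s}<\eta$ such that the solution of \eqref{MHD} with data $(1,u_0,0,0)$ is smooth up to a time $t<\eta$ at which $\|u(t)\|_{H^s}>1/\eta$.
\end{thm}

Thus, for $s>1$ and unrestricted vorticity, the Euler equations and the system \eqref{MHD} with $\kappa=0$ are locally well-posed in $H^s$ if and only if $s>2$.

\subsection{Organization of the paper}
Section \ref{pre} finds the degenerate direction and puts the system in a normal form. Section \ref{app} constructs approximate solutions, and Section \ref{shock} turns them into exact solutions that form a shock. Section \ref{ill} completes the proof of Theorem \ref{thmMHD}. Theorems \ref{thmE} and \ref{thmI} are proved in Sections \ref{euler} and \ref{infl}. Appendix \ref{FSP} records two standard energy estimates.

\section{Preliminaries}\label{pre}

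\subsection{The corresponding hyperbolic system}
From now on $S\equiv0$ and $W=(\varrho,u,H)\in\R^5$. We sum over repeated indices $j=1,2$. Whether or not $\nabla\cdot H=0$, the system \eqref{MHD} has the form
\begin{equation}\label{sys}
\p_tW+A_j(W)\p_{x_j}W=0 .
\end{equation}
It is symmetrized by $A_0=\operatorname{diag}(c^2/\varrho,\varrho,\varrho,1,1)$, and it is invariant under rotations, Galilean transformations and dilations of $(t,x)$.

For arbitrary smooth $u,H$, let $R_H$ denote the left side of the third equation in \eqref{MHD}. Then $d=\nabla\cdot H$ satisfies
\begin{equation}\label{div}
\p_td+\nabla\cdot(ud)=\nabla\cdot R_H .
\end{equation}
In particular, solutions preserve the constraint in both time directions.

For $|\xi|=1$, the eigenvalues of $\xi_jA_j$ are $u\cdot\xi$, $u\cdot\xi\pm c_s$ and $u\cdot\xi\pm c_f$. Here $c_s^2\le c_f^2$ are the roots $q$ of
\begin{equation}\label{disp}
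q^2-\big(c^2+|H|^2/\varrho\big)q+c^2(H\cdot\xi)^2/\varrho=0 .
\end{equation}

\subsection{Simple waves}
Let $\Gamma$ be a curve with $A_1(\Gamma(a))\Gamma'(a)=\lambda(a)\Gamma'(a)$. For a smooth function $a_0$, the formulas
\begin{equation}\label{simple}
W=\Gamma(a_0(z)),\qquad x_1=z+t\lambda(a_0(z))
\end{equation}
define a solution of \eqref{sys} as long as $J=1+t\,\p_z\lambda(a_0)>0$.

\begin{lem}\label{H1}
Suppose that $\p_z\lambda(a_0)$ has minimum $-1$, attained at $z_*$. Let $f$ be a smooth function of $W$ with $(f\circ\Gamma)'(a_0(z_*))\neq0$. Then for every $\rho>0$,
\[
\int_{|z-z_*|<\rho}|\p_{x_1}f(W)|^2\,dx_1\to\infty\qquad\text{as }t\uparrow1 .
\]
\end{lem}

\begin{proof}
The integral equals $\int|\p_zf|^2J^{-1}dz$. We have $\p_zf(z_*)\ne0$ and $0\le J|_{t=1}\le C(z-z_*)^2$. Fatou's lemma gives the claim.
\end{proof}

\subsection{A degenerate direction for the slow wave}
Until the end of Section \ref{shock} we assume that $\kappa\notin\{0,\pm\bar c\}$.

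\begin{lem}\label{normal}
After a rotation, a Galilean transformation and a smooth local change of unknown $W\mapsto U$ with $\bar W\mapsto0$, the system becomes
\begin{equation}\label{sysU}
\p_tU+A_j(U)\p_{x_j}U=0
\end{equation}
and has the following properties. Here $A_j^0=A_j(0)$ and $r=(1,0,0,0,0)^T$.
\begin{itemize}
\item[(i)] Zero is a simple eigenvalue of $A_1^0$, and $A_1(ar)r=\lambda(a)r$ with $\lambda(0)=0$, $\lambda'(0)=1$.
\item[(ii)] There are row vectors $l_0,l_1,l_2$ with $l_0r=1$ and
\begin{equation}\label{chain}
(\xi_1^2l_0+\xi_1\xi_2l_1+\xi_2^2l_2)(\xi_1A_1^0+\xi_2A_2^0)=\xi_2^3\,l_2A_2^0 .
\end{equation}
\item[(iii)] The components of $H-\bar H$ are nonzero constant multiples of two components of $U$. The velocity at $U=0$ is $-V$, where $V_1>0$.
\item[(iv)] At $U=0$, both $\varrho$ and $u\cdot\bar H$ have nonzero derivative in the direction $r$.
\end{itemize}
\end{lem}

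\begin{proof}
\emph{The direction.} At $\bar W$, for $\xi=(\cos\omega,\sin\omega)$, the discriminant of \eqref{disp} is at least $(\bar c^2-\kappa^2)^2>0$. Hence $\sigma(\omega)=|\kappa|\bar c\cos\omega/c_f(\omega)$ is smooth and even, and it equals $c_s$ on $[0,\frac\pi2]$. Since
\[
\int_0^{\pi/2}(\sigma+\sigma'')\cos\omega\,d\omega=\sigma(\tfrac\pi2)-\sigma'(0)=0,
\]
the function $\sigma+\sigma''$ vanishes at some $\omega_*\in(0,\frac\pi2)$. This says that the Hessian of the homogeneous function $\mu(\xi)=|\xi|\sigma(\omega)$ vanishes in the direction $\omega_*$. There $0<c_s<c_f$, so the eigenvalue $\mu$ is simple.

Rotate this direction to $e_1$. Both components of $\bar H$ are then nonzero. Pass to the frame moving with velocity $V=\nabla\mu(e_1)$, and note that $V_1=\mu(e_1)>0$. In this frame, at equilibrium, $A_1+\tau A_2$ has a simple eigenvalue of size $O(\tau^3)$. This property survives any change of unknown. Expanding its left eigenvector as $l_0+\tau l_1+\tau^2l_2+O(\tau^3)$ gives
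\[
l_0A_1^0=0,\qquad l_1A_1^0+l_0A_2^0=0,\qquad l_2A_1^0+l_1A_2^0=0,
\]
which is \eqref{chain}.

\emph{Genuine nonlinearity.} Put $P=\varrho^2c_s^2$ and $G=\varrho^2c^2$. For $\xi=e_1$, the relation \eqref{disp} reads
\begin{equation}\label{PG}
(P-G)\big(\varrho^{-1}-H_1^2/P\big)=H_2^2 .
\end{equation}
In particular $P\neq G$. Parametrized by $\varrho$, the integral curve of the slow eigenvector solves
\[
u_1'=\frac{c_s}{\varrho},\qquad u_2'=-\frac{H_1H_2'}{\varrho c_s},\qquad H_1'=0,\qquad H_2H_2'=c_s^2-c^2=\frac{P-G}{\varrho^2}.
\]
Along this curve $(u_1+c_s)'=(\varrho c_s)'/\varrho$. If this vanished, then $P'=0$, and differentiating \eqref{PG} would give
\[
3(P-G)^2+\varrho^2G'H_2^2=0 .
\]
This is impossible because $G'>0$. Note also that $H\cdot u'=H_1c^2/(\varrho c_s)\ne0$.

\emph{The new unknown.} Since $H_2'\ne0$, the curve through the equilibrium can be written as $H=(\bar H_1,\bar H_2+\beta a)$, $(\varrho,u)=\Gamma_0(a)$. We choose $\beta\ne0$ so that $u_1+c_s$ has derivative $1$ at $a=0$. Then
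\[
U=\big(a,\ H_1-\bar H_1,\ (\varrho,u)-\Gamma_0(a)\big),\qquad a=(H_2-\bar H_2)/\beta,
\]
has all the stated properties.
\end{proof}

We denote by $Q$ the partial inverse of $A_1^0$, so that
\[
QA_1^0=A_1^0Q=I-rl_0,\qquad l_0Q=0,\qquad Qr=0 .
\]
We also fix a bound $c_*$ for all characteristic speeds of \eqref{sysU} near $U=0$.

\section{Construction of approximate solutions}\label{app}

Fix $0<\nu\le\frac16$. For small $\e>0$ set
\[
\delta=\e^\nu,\qquad \theta=\delta\e^{1/3},\qquad t_0=1-\e,\qquad\lambda_\e(a)=\e^{-1}\lambda(\e a).
\]
Then $\e\le\theta\le\delta^3$ and $\theta^3=\e\delta^3$.

For $k\in[0,2]$, the quantity
\[
\min_z\p_z\lambda_\e(-k\sin z)=-\max_z\,k\lambda'(-\e k\sin z)\cos z
\]
is continuous and decreasing in $k$, and it equals $-k(1+O(\e))$. Let $k_\e=1+O(\e)$ be the value at which it equals $-1$. The plane simple wave
\begin{equation}\label{Up}
U^p=-\e k_\e(\sin z)\,r,\qquad x_1/\e=z+t\lambda_\e(-k_\e\sin z)
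\end{equation}
is smooth for $0\le t<1$ and breaks at $t=1$. Its magnetic field is divergence-free, because $H_1$ is constant. Finally, put
\[
\cC=\{|x|<\e\delta^{-3}-c_*(1-t)\},\qquad \cC'=\{|x|>1+c_*(1-t)\}.
\]

\begin{prop}\label{propA}
Let $M\ge1$. For all sufficiently small $\e$ there is a smooth function $U^a$ on $[0,t_0]\times\R^2$ with the following properties.
\begin{itemize}
\item[(a)] $U^a=U^p$ on $\cC$, and $U^a=0$ on $\cC'$.
\item[(b)] $|U^a|\le2\e$, $\ |\p_{t,x}U^a|\le5/(1-t)$, and $|\p_{t,x}^kU^a|\le\e^{-3k}$ for $k=2,3,4$.
\item[(c)] The error $R=\p_tU^a+A_j(U^a)\p_{x_j}U^a$ and the magnetic field $H^a$ of $U^a$ satisfy
\[
\|R(t)\|_{H^3}+\|\nabla\cdot H^a(t)\|_{C^3}\le\e^M .
\]
\item[(d)] $\|U^a(0)\|_{H^s}\le C_{M,\nu}\,\e^{\frac{11}6-s-2\nu}$ for $0\le s\le2$.
\end{itemize}
\end{prop}

It is essential that the constant in the gradient bound does not depend on $M$. The proof occupies the rest of this section.

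\subsection{The profile equation}
Let $\mathbb T=\R/2\pi\mathbb Z$. We look for
\[
U^a=\e\,\cU(t,y,X),\qquad X=\frac{x_1}\e\in\mathbb T,\qquad y=\Big(\frac{\delta^3x_1}{\e},\frac{\theta x_2}\e\Big).
\]
We treat $(t,y,X)$ as independent variables, and write
\[
\p_0=\e\delta^{-3}\p_t,\qquad\p_j=\p_{y_j},\qquad D_1=\p_X+\delta^3\p_1,\qquad D_2=\theta\p_2 .
\]
Thus $\e\p_{x_j}$ acts as $D_j$, and
\begin{equation}\label{R}
R=\e\p_t\cU+A_j^0D_j\cU+\e N,\qquad N=B_j(\cU)D_j\cU,\qquad B_j(\cU)=\frac{A_j(\e\cU)-A_j^0}{\e}.
\end{equation}
On bounded sets, $\lambda_\e$ and $B_j$ are bounded with all their derivatives, uniformly in $\e$.

Let $\av F$ be the mean of $F$ in $X$, and let $\tilde F=F-\av F$. We denote by $\p_X^{-1}F$ the primitive of $\tilde F$ with mean zero. Define $K_i=\p_X^{-1}\p_i=\p_i\p_X^{-1}$ for $i=0,1,2$, and
\[
\Lambda=(1+\delta^3K_1)^2l_0+\theta(1+\delta^3K_1)K_2l_1+\theta^2K_2^2l_2=:l_0+\delta^3\Lambda'.
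\]
Here $\Lambda'$ is a polynomial in $K_1,K_2$ with bounded coefficients and no constant term. By \eqref{chain},
\begin{equation}\label{cancel}
\Lambda A_j^0D_j\tilde F=\e\delta^3\,l_2A_2^0\,\p_2K_2^2F .
\end{equation}
This is the only place where the inflection is used.

\subsection{Calculus in the characteristic variable}
Let $\cS$ be the set of families $f=f_\e(t,y,z)$ of smooth functions on $[0,1]\times\R^2\times\mathbb T$, defined for all sufficiently small $\e$, such that
\[
\sup_{\e}\sup_{t}\|\p_0^k\p_{y,z}^\alpha f\|_{L^2(\R^2\times\mathbb T)}<\infty\qquad\text{for all }k,\alpha .
\]
In this definition the derivatives are taken in the variables $(t,y,z)$. By Sobolev embedding they are also bounded in $L^\infty$. We use the same notation for vector-valued families.

Call a map $\mathcal T:\cS\to\cS$ \emph{admissible} if, for every $n\ge0$,
\[
Z-Z'\in\delta^n\cS\quad\Longrightarrow\quad\mathcal T(Z)-\mathcal T(Z')\in\delta^n\cS .
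\]
Sums, products and compositions of admissible maps are admissible. The following operations are admissible:
\begin{itemize}
\item the derivatives in the definition of $\cS$, multiplication by $t$, and $f\mapsto\int_t^1f\,dt'$;
\item averaging in $z$, and taking the $z$-primitive of a function with zero average;
\item $(f,g)\mapsto b_\e(f)g$, if $b_\e$ and its derivatives are uniformly bounded on bounded sets;
\item the solution map $g\mapsto m$, for functions independent of $z$, of
\begin{equation}\label{lin}
\p_tm+\e^{-1}A_j^0D_jm=g,\qquad m|_{t=1}=0 .
\end{equation}
\end{itemize}
To see the last point, note that \eqref{lin} is symmetrizable with constant coefficients, so the energy identity bounds all $y$-derivatives of $m$. The $\p_0$-derivatives are then bounded using
\[
\p_0m=-A_1^0\p_1m-\theta\delta^{-3}A_2^0\p_2m+\e\delta^{-3}g .
\]

Given a scalar $a\in\cS$, we relate $z$ to $X$ by
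\[
X=\phi(t,y,z):=z+t\lambda_\e(a),\qquad J:=\phi_z\in1+\cS .
\]
As long as $J>0$, functions of $(t,y,z)$ are also functions of $(t,y,X)$. From now on the symbols $\p_t,\p_i$ denote derivatives at fixed $X$. Derivatives at fixed $z$ are written $f_t$ and $f_{,i}$. For $f,g\in\cS$ we have
\begin{equation}\label{calc}
\begin{gathered}
\p_Xf=\frac{f_z}J,\qquad\p_if=\frac{Jf_{,i}-f_z\phi_{,i}}J,\qquad\av{g/J}=\frac1{2\pi}\int_{\mathbb T}g\,dz,\\
\p_X^{-1}(g/J)=G-\frac1{2\pi}\int_{\mathbb T}GJ\,dz,\qquad\text{where }G=\int_0^z\big(g-\av{g/J}J\big)\,dz'.
\end{gathered}
\end{equation}
Consequently:
\begin{itemize}
\item $\cS\subset J^{-1}\cS$, and $\p_X,\p_0,\p_1,\p_2$ map $\cS$ to $J^{-1}\cS$;
\item $\av\cdot$ and $\p_X^{-1}$ map $J^{-1}\cS$ to $\cS$;
\item the operators $K_i$ and $\Lambda'$ preserve both $\cS$ and $J^{-1}\cS$.
\end{itemize}
We represent an element of $J^{-1}\cS$ by its numerator. With this convention \eqref{calc} involves no division by $J$. Hence all these operations are defined for every $a\in\cS$, and they are admissible jointly in $a$ and the operand. This is why the construction does not degenerate at the shock. We also record the identity
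\begin{equation}\label{burgers}
\p_ta+\lambda_\e(a)\p_Xa=a_t/J ,
\end{equation}
which follows from \eqref{calc} and $\phi_t=\lambda_\e(a)+t\lambda_\e'(a)a_t$.

\subsection{Decomposition of waves and iteration}
We write
\[
\cU=v+\delta m,\qquad v=ar+\delta^2w,\qquad Z=(a,m,w)\in\cS,
\]
with $m$ independent of $z$. Here $a$ is the slow wave, $m$ is the mean field, and $w$ is an oscillating corrector. Define $N_1,N_2$ by
\[
N=\lambda_\e(a)(\p_Xa)\,r+\delta N_1=B_1(ar+\delta m)\,r\,\p_Xa+\delta^2N_2 .
\]
By Lemma \ref{normal}(i), $B_1(ar)r=\lambda_\e(a)r$. Taylor's formula and $\theta\le\delta^3$ therefore show that $JN_1$ and $JN_2$ are admissible functions of $Z$. Both leading terms above are exact $X$-derivatives, so
\begin{equation}\label{N}
\av N=\delta^2\av{N_2},\qquad\tilde N=\lambda_\e(a)(\p_Xa)\,r+\delta\tilde N_1 .
\end{equation}

Fix $\chi\in C_c^\infty(\{|y|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|y|\le1$. Put $a^0=-k_\e\chi(y)\sin z$. We shall solve approximately the equations
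\begin{align}
&\p_ta+\lambda_\e(a)\p_Xa=-\delta\,l_0\tilde N_1-\delta^3\Lambda'\tilde N-\delta^3l_2A_2^0\p_2K_2^2v,\qquad a(1,y,z)=a^0,\label{ea}\\
&\p_tm+\e^{-1}A_j^0D_jm=-\delta\av{N_2},\qquad m|_{t=1}=0,\label{em}\\
&w=-\delta\,r\Lambda'v-\delta^{-2}Q\,\p_X^{-1}\big(\e\p_tv+\delta^3A_1^0\p_1v+\theta A_2^0\p_2v+\e N\big).\label{ew}
\end{align}
Every term in the parenthesis in \eqref{ew} carries a factor at most $\delta^3$, since $\e\p_t=\delta^3\p_0$. We integrate \eqref{ea} by means of \eqref{burgers}, and \eqref{em} by means of \eqref{lin}. The three equations then take the form
\[
Z=Z^0+\delta\,\mathcal T(Z),\qquad Z^0=(a^0,0,0),
\]
with $\mathcal T$ admissible. The iterates $Z^{n+1}=Z^0+\delta\mathcal T(Z^n)$ therefore satisfy
\begin{equation}\label{cauchy}
Z^{n+1}-Z^n\in\delta^{n+1}\cS .
\end{equation}
We use only finitely many iterates, so no convergence is needed.

\begin{lem}\label{iter}
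For each $n$ and all small $\e$, the iterate $Z^n$ has the following properties.
\begin{itemize}
\item[(i)] $J\ge(1-t)/2$.
\item[(ii)] $Z^n=Z^0$ at all points $(t,y(x),z)$ with $(t,x)\in\cC\cup\cC'$.
\item[(iii)] $\av v\in\delta^n\cS$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $a=a^0+\delta\int_t^1g\,dt'$ with $g\in\cS$. By the choice of $k_\e$, $\p_z\lambda_\e(a^0)\ge-1$. Hence $J\ge1-t-C_n\delta(1-t)$.

(ii) We have $\chi=1$ on $\cC$ and $\chi=0$ on $\cC'$. Suppose that $Z^n=Z^0$ over these sets. There, all $y$-derivatives vanish and $N_1=N_2=0$. Moreover $\p_tv+N=0$ by \eqref{burgers}. So the right sides of \eqref{ea}--\eqref{ew} vanish over $\cC\cup\cC'$.

Each of the two sets contains, together with any point, the forward cone of speed $c_*$ from that point up to $t=1$. Integration from $t=1$, and finite speed of propagation for \eqref{lin}, now give $Z^{n+1}=Z^0$ there.

(iii) The right side of \eqref{ea} has mean zero, so its numerator has zero $z$-integral. Thus $\int a\,dz=0$ for every iterate. Since $a\,\p_z\lambda_\e(a)$ is an exact derivative, $\av a=\frac1{2\pi}\int aJ\,dz=0$. The right side of \eqref{ew} also has mean zero, so $\av w\in\delta^n\cS$ by \eqref{cauchy}.
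\end{proof}

\subsection{The error and the divergence constraint}
Fix $n$ and take $Z=Z^n$. By Lemma \ref{normal}(iii), $H^a=\bar H+\e\mathcal H$, where $\mathcal H$ is a fixed linear function of $\cU$. The profile of $\nabla\cdot H^a$ is $d=D_j\mathcal H_j\in J^{-1}\cS$.

\begin{lem}\label{err}
We have $R\in\delta^nJ^{-1}\cS$ and $d\in\e^{-1}\delta^nJ^{-1}\cS$.
\end{lem}

\begin{proof}
We compute for $t<1$, where $J>0$, and write $\equiv$ for equality modulo $\delta^nJ^{-1}\cS$. By \eqref{cauchy}, equation \eqref{ew} holds modulo $\delta^n\cS$. Equations \eqref{ea} and \eqref{em}, multiplied by $\e$, hold in the sense of $\equiv$. We use Lemma \ref{iter}(iii) throughout.

By \eqref{R}, \eqref{N} and \eqref{em},
\[
\av R\equiv\e\delta\big(\p_tm+\e^{-1}A_j^0D_jm+\delta\av{N_2}\big)\equiv0 .
\]
Apply $I-rl_0$ to \eqref{ew}. Since $QA_1^0v=\delta^2(I-rl_0)w$, we obtain $Q\p_X^{-1}R\in\delta^n\cS$. Hence $Q\tilde R\equiv0$.

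Next apply $l_0$ to \eqref{ew}. This gives $\Lambda v-a=\delta^2l_0w+\delta^3\Lambda'v\in\delta^n\cS$. Then \eqref{cancel}, \eqref{N} and \eqref{ea} yield
\[
\Lambda\tilde R\equiv\e\big(\p_ta+\delta^3l_2A_2^0\p_2K_2^2v+\Lambda\tilde N\big)\equiv0 .
\]
Therefore
\[
\tilde R=rl_0\tilde R+A_1^0Q\tilde R\equiv-\delta^3r\Lambda'\tilde R .
\]
Starting from $\tilde R\in J^{-1}\cS$ and iterating this relation, we get $\tilde R\equiv0$. This proves the first claim.

For the second, write the velocity as $u=-V+\e\hat u$ with $\hat u\in\cS$. The identity \eqref{div} uses only that the derivatives commute and obey the Leibniz rule. It therefore holds for profiles:
\begin{equation}\label{ed}
\e\p_td-V_jD_jd+\e D_j(\hat u_jd)=D_jR_{H,j},\qquad R_H\equiv0 .
\end{equation}
Suppose that $d\in\rho J^{-1}\cS$ for some $\rho=\rho(\e)>0$. Apply $\p_X^{-1}$ to \eqref{ed}. The left side becomes $-V_1\tilde d$ plus terms in $\delta^3\rho J^{-1}\cS$. Since $V_1>0$,
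\[
\tilde d\in(\delta^3\rho+\delta^n)J^{-1}\cS .
\]
Averaging \eqref{ed} gives
\[
(\p_t-\e^{-1}V_jD_j)\av d\in(\delta^3\rho+\e^{-1}\delta^n)\cS .
\]
At $t=1$ we have $m=0$, so $\av d=D_j\av{\mathcal H_j}$ is $O(\delta^n)$ there in every Sobolev norm in $y$. Arguing as for \eqref{lin}, we find $\av d\in(\delta^3\rho+\e^{-1}\delta^n)\cS$.

Thus $\rho$ may be replaced by $\delta^3\rho+\e^{-1}\delta^n$. Starting from $\rho=1$, the claim follows after $n$ steps.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}
Choose $n$ with $n\nu>M+11$, and let $U^a$ be given by $Z^n$. Part (a) is Lemma \ref{iter}(ii).

We have $\cU\in a^0r+\delta\cS$. Hence $D_1\cU\in J^{-1}(a_z^0r+\delta\cS)$, while $D_2\cU$ and $\e\p_t\cU$ lie in $\delta J^{-1}\cS$. Together with Lemma \ref{iter}(i), this gives the first two bounds in (b) once $\e$ is small.

Each derivative in $(t,x)$ maps $J^{-k}\cS$ into $\e^{-1}J^{-k-2}\cS$. For $t\le t_0$ we have $J\ge\e/2$, so each derivative costs at most $C_n\e^{-3}$. This gives the rest of (b).

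For $g\in\cS$, viewed as a function of $x$,
\begin{equation}\label{L2}
\|g\|_{L^2_x}\le\Big(\frac{\e^2}{\delta^3\theta}\Big)^{1/2}\big\|\sup_z|g|\big\|_{L^2_y}\le C\e^{\frac56-2\nu}.
\end{equation}
Lemma \ref{err} now bounds the left side of (c) by $C_n\delta^n\e^{-11}\le\e^M$.

Finally, $X=z$ at $t=0$. So \eqref{L2} gives $\|\p_x^kU^a(0)\|_{L^2}\le C_n\e^{1-k}\e^{\frac56-2\nu}$ for $k=0,1,2$, and (d) follows by interpolation. \qed

\section{Shock formation}\label{shock}

\begin{prop}\label{propB}
Let $1<s<\frac{11}6$. For small $\e$ there are smooth data $U_0$ for \eqref{sysU}, supported in $\{|x|\le3+c_*\}$, with $\nabla\cdot H_0=0$ and with $\|U_0\|_{H^s}\to0$ as $\e\to0$. They launch a smooth solution of size $O(\e)$ on the domain of determinacy
\[
\cD=\{0\le t<1,\ |x|<10\e+c_*(1-t)\},
\]
and this solution equals $U^p$ on $\cD\cap\{t\ge t_0\}$.
\end{prop}

\begin{proof}
Fix $\nu\le\frac16$ with $0<2\nu<\frac{11}6-s$. Let $U^a$ be given by Proposition \ref{propA}, with $M$ to be chosen.

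\emph{Step 1: the constraint at time $t_0$.} Let $d=\nabla\cdot H^a(t_0)$ and $f(x)=x\int_0^1\tau\,d(\tau x)\,d\tau$. Then $\nabla\cdot f=d$, and $f=O(\e^M)$ in $C^3(\{|x|\le3\})$. Moreover $f=0$ on the ball $\cC_{t_0}$, where $d=0$. We may write
\[
H^a(t_0)-\bar H-f=\nabla^\perp\psi,\qquad\nabla^\perp=(-\p_{x_2},\p_{x_1}).
\]
On the annulus $2\le|x|\le3$ we have $H^a(t_0)=\bar H$. After adding a constant, $\psi=O(\e^M)$ in $C^4$ there.

Take $\zeta\in C_c^\infty(\{|x|<3\})$ with $\zeta=1$ for $|x|\le2$. Define $U(t_0)$ by changing the two magnetic components of $U^a(t_0)$ so that $H=\bar H+\nabla^\perp(\zeta\psi)$. Then
\[
\nabla\cdot H(t_0)=0,\qquad U(t_0)=U^p(t_0)\ \text{ on }\cC_{t_0},\qquad\|U(t_0)-U^a(t_0)\|_{H^3}\le C\e^M .
\]

\emph{Step 2: backward evolution.} Solve \eqref{sysU} backward from $t_0$. Put $h=\e^6$, and use the variables $(t',x')=(t,x)/h$. By Proposition \ref{propA}(b), the derivatives of $U^a$ of orders $1$ to $4$ in these variables are at most $5h/(1-t)$. The error becomes $hR$, and its $H^3(dx')$ norm is at most $\e^M$.

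Let $\cE\simeq\|U-U^a\|_{H^3(dx')}$ be the energy of Lemma \ref{stab}. As long as $\cE\le h$, that lemma gives, in the original time variable,
\[
\Big|\frac{d\cE}{dt}\Big|\le\frac{C_1}{1-t}\,\cE+C_1h^{-1}\e^M,\qquad\cE(t_0)\le Ch^{-1}\e^M .
\]
The constant $C_1$ is independent of $M$. Since $1-t_0=\e$, Gr\"onwall's inequality yields $\cE\le C\e^{M-6-C_1}$.

Now choose $M=C_1+21$. Then $\cE\le C\e^{15}$, which improves the assumption $\cE\le h$. Hence $U$ is smooth on $[0,t_0]\times\R^2$, and
\[
\|U(t)-U^a(t)\|_{H^3(dx)}\le Ch^{-2}\cE\le C\e^3 .
\]
Set $U_0=U(0)$. Its $H^s$ norm tends to zero by Proposition \ref{propA}(d). The constraint follows from \eqref{div}, and the support property from finite speed of propagation.

\emph{Step 3: forward evolution.} For small $\e$ we have $\cD_{t_0}\subset\cC_{t_0}$. So $U$ and $U^p$ agree on $\cD_{t_0}$. Both solve \eqref{sysU}, hence all their derivatives agree there too. We may therefore continue $U$ smoothly by $U^p$ on $\cD\cap\{t\ge t_0\}$.
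\end{proof}

\section{The ill-posedness for the MHD system}\label{ill}

We now prove Theorem \ref{thmMHD}. We may assume that $s>1$.

\subsection{The case $\kappa\notin\{0,\pm\bar c\}$}
Take the solution of Proposition \ref{propB}. For $t\ge t_0$, the slice $\cD_t$ contains the set $\{|z|\le4,\ |x_2|\le\e\}$, with $z$ as in \eqref{Up}. This covers more than a period of $U^p$. By Lemmas \ref{H1} and \ref{normal}(iv), the $L^2(\cD_t)$ norms of $\nabla\varrho$ and $\nabla(u\cdot\bar H)$ tend to infinity as $t\uparrow1$.

Return to the original unknown and frame, in which $u\cdot\bar H=\kappa u_1$. By Moser's composition estimate, $\|W_0-\bar W\|_{H^s}\to0$ as $\e\to0$.

Given $\eta$, replace $W(t,x)$ by $W(t/T,x/T)$. We fix $T<\eta$, independent of $\e$, so small that the support of the perturbation and the slices of $\cD$ lie in $\{|x|<\eta\}$. The dilation multiplies the $H^s$ norm by at most a constant depending on $T$. Taking $\e$ small, we obtain everything in Definition \ref{def}, with $T^*_\eta=T$.

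\subsection{The cases $\kappa=0$ and $\kappa=\pm\bar c$}
Take $\zeta\in C_c^\infty(\{|x|<\eta\})$ with $\zeta=1$ for $|x|\le\eta/2$. For $\kappa'\notin\{0,\pm\bar c\}$, the field
\[
H^\flat=(\kappa,0)-(\kappa'-\kappa)\nabla^\perp(x_2\zeta)
\]
is divergence-free and equals $(\kappa',0)$ for $|x|\le\eta/2$. Choose $\kappa'$ so close to $\kappa$ that $H^\flat-\bar H$ is smaller than $\eta/2$ in both $H^s$ and $L^\infty$.

Add to the state $(1,0,H^\flat)$ the perturbation constructed above for the parameters $\kappa'$ and $\eta/2$. On $\cD_0$, the resulting data coincide with those constructed for $\kappa'$. They therefore launch the same solution on $\cD$. This completes the proof of Theorem \ref{thmMHD}. \qed

\section{$H^{\frac74}$ ill-posedness for the 2D compressible Euler equations}\label{euler}

We superpose many wave packets of different scales. Their slopes add up at the origin, while their $H^{\frac74}$ norms add only in $\ell^2$. This is a dyadic form of Lindblad's logarithmic profile \cite{Lind}, with parabolic cut-offs as in \cite{Ohl,ACY}. Unlike the data there, all our packets are centred on the characteristic that breaks.

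By rescaling time and velocity we may assume $\bar c=1$. As in Section \ref{ill}, it suffices to produce a shock at $t=1$ from arbitrarily small data, with the support and the domain of determinacy in a fixed ball.

\subsection{The initial data}
Take an even $b\in C_c^\infty(-\frac14,\frac14)$ with $0\le b\le1=b(0)$. The function $-b(x)+\frac12b(x-\frac12)+\frac12b(x+\frac12)$ is even and has integral zero. It therefore equals $F''$ for some $F\in C_c^\infty(-1,1)$, and
\[
|F''|\le1,\qquad F''(0)=-1 .
\]
Take $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[-6,6]$. For a large integer $n$, define
\[
\varphi_k=4^{-2k}F(4^kx_1)\,\zeta(2^kx_2),\qquad u|_{t=0}=\frac{2}{(\gamma+1)n}\sum_{k=n+1}^{2n}\nabla\varphi_k .
\]
We determine the initial density from $c=1+\frac{\gamma-1}2u_1$. These data are smooth and irrotational, and they differ from $\bar W$ by $O(4^{-n})$.

The support of $\varphi_k$ has area $O(4^{-3k/2})$. Hence $\|\nabla\varphi_k\|_{H^\sigma}\le C4^{k(\sigma-\frac74)}$ for $\sigma=0,1,2$, and by interpolation for $0\le\sigma\le2$. For $k\le l$ it follows that
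\[
\big|(\nabla\varphi_k,\nabla\varphi_l)_{H^{7/4}}\big|\le\|\nabla\varphi_k\|_{H^2}\|\nabla\varphi_l\|_{H^{3/2}}\le C4^{-(l-k)/4}.
\]
Summing, and using Moser's estimate for the density, we obtain
\begin{equation}\label{small}
\|u(0)\|_{H^{7/4}}+\|\varrho(0)-1\|_{H^{7/4}}\le Cn^{-1/2}.
\end{equation}

Let $\Omega=\{x_2^2/16<x_1+4^{-2n}\}$. If $x\in\Omega$ and $|x_1|<4^{-k}$ with $k\le2n$, then $(2^kx_2)^2<32$. So the cut-offs $\zeta$ play no role in $\Omega$. There the data are those of the plane simple wave
\[
u=\Big(\frac{2g(z)}{\gamma+1},0\Big),\qquad c=1+\frac{\gamma-1}2u_1,\qquad x_1=z+t\big(1+g(z)\big),
\]
where $g(z)=\frac1n\sum_{k=n+1}^{2n}4^{-k}F'(4^kz)$. We have $|g'|\le1$ and $g'(0)=-1$. Thus $0<J=1+tg'\le2$ for $t<1$, and the wave breaks at $t=1$, $z=0$.

\subsection{The domain of determinacy}
With $z=z(t,x_1)$ as above, put
\[
\Psi=q(t)x_2^2-z-4^{-2n},\qquad q(t)=\frac1{8(2-t)} .
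\]
Then $\{\Psi(0,\cdot)<0\}=\Omega$ and $q'=8q^2$. Moreover $\p_{x_1}z=1/J$ and $\p_tz=-(u_1+c)/J$. Since $c\le2$ and $J\le2$,
\[
c|\nabla\Psi|=c\sqrt{J^{-2}+4q^2x_2^2}\le\frac cJ+2cJq^2x_2^2\le\frac cJ+q'x_2^2=\p_t\Psi+u\cdot\nabla\Psi .
\]
Hence
\[
\cD=\{0\le t<1,\ \Psi<0,\ |x|<5-3t\}
\]
is a domain of determinacy for the simple wave, and $\cD_0\subset\Omega$.

Every slice $\cD_t$ contains $\{|z|<\frac124^{-2n},\ |x_2|<4^{-n}\}$. By Lemma \ref{H1}, the $L^2(\cD_t)$ norms of $\nabla\varrho$ and $\nabla u_1$ tend to infinity as $t\uparrow1$. Together with \eqref{small}, this proves Theorem \ref{thmE}. \qed

\section{Norm inflation for $1<s\le2$}\label{infl}

We use two results on the 2D incompressible Euler equations, stated for the vorticity $\omega$ of finite-energy flows.
\begin{itemize}
\item \cite[Theorem 1]{CMO}: given $0<\beta<1$ and $T,K>1$, there is $\omega_0\in C_c^\infty$ with $\|\omega_0\|_{H^\beta}\le1$ and $\|\omega(t)\|_{H^\beta}\ge K$ for $t\in[1/T,T]$.
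\item \cite[Theorem 1.2]{BL}: there are continuous, compactly supported $\omega_0$, arbitrarily small in $\dot H^1$, whose Yudovich solutions are unbounded in $\dot H^1$ on every interval $(0,t_0]$.
\end{itemize}
For $1<s\le2$ and $\eta>0$, these give a smooth incompressible solution $v$ and a time $t_1<\eta$ with
\begin{equation}\label{inc}
v(0)\in C_c^\infty,\qquad\|v(0)\|_{\dot H^s}<\eta/2,\qquad\|v(t_1)\|_{\dot H^s}>2/\eta .
\end{equation}
Indeed, for $s<2$ we take $\beta=s-1$, and use the conservation of $\|\omega\|_{L^2}$ and the symmetry $v\mapsto\tau v(\tau t,x)$. For $s=2$ we mollify $\omega_0$. The velocities converge in $L^2$ by Yudovich's stability estimate, and the $\dot H^2$ norm is lower semicontinuous. In both cases, approximating $v(0)$ in $H^3$ by divergence-free test fields gives compact support.

Let $\pi$ be the pressure of $v$. It is a double Riesz transform of $v\otimes v$, so $\pi$ and its time derivatives lie in every $H^k$. Following Klainerman--Majda \cite{KM}, set
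\[
\varrho^a=1+\e^2\bar c^{-2}\pi(\e t,x),\qquad u^a=\e v(\e t,x),\qquad 0\le t\le t_1/\e .
\]
This pair solves the compressible Euler equations up to an error $O(\e^3)$ in $H^3$, and its derivatives are $O(\e)$.

Let $(\varrho,u)$ be the exact solution with data $(1,\e v(0))$. Lemma \ref{stab} gives $|\cE'|\le C(\e+\cE)\cE+C\e^3$ with $\cE(0)=O(\e^2)$. So the solution is smooth on $[0,t_1/\e]$, and
\[
\|\e^{-1}u(t_1/\e)-v(t_1)\|_{H^3}=O(\e).
\]

Finally, define $\ell$ by $\ell^{s-1}=\e$, and consider the solution $(\varrho,u)(t/\ell,x/\ell)$. The dilation multiplies $\dot H^s$ norms by $\e^{-1}$ and $L^2$ norms by $\ell$. For small $\e$, by \eqref{inc}, the initial velocity has $H^s$ norm less than $\eta$. At time $t_1\ell^{2-s}<\eta$ the norm exceeds $1/\eta$. This proves Theorem \ref{thmI}. \qed

\appendix
\section{Finite speed of propagation and stability}\label{FSP}

Both lemmas below are standard \cite{Majda}. They apply to \eqref{sys} and \eqref{sysU}, and to \eqref{MHD} with variable entropy. We denote the symmetrizer by $A_0$.

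Let $W$ be a smooth solution on a bounded set
\[
\cD=\{0\le t<T,\ \Psi_1<0,\dots,\Psi_k<0\}.
\]
Assume that $W$ and the $\Psi_i$ are Lipschitz on $\cD\cap\{t\le T'\}$ for each $T'<T$. We call $\cD$ a \emph{domain of determinacy} for $W$ if each matrix $\p_t\Psi_i+A_j(W)\p_{x_j}\Psi_i$ has nonnegative eigenvalues almost everywhere in $\cD$. For the Euler equations this means $\p_t\Psi_i+u\cdot\nabla\Psi_i\ge c|\nabla\Psi_i|$.

\begin{lem}\label{uniq}
Let $W'$ be a continuous solution on $[0,T']\times\R^2$ with positive density and $\nabla W'\in L^1_tL^\infty_x$. If $W'=W$ on $\cD_0$, then $W'=W$ on $\cD\cap\{t\le T'\}$.
\end{lem}

\begin{proof}
The difference $E=W'-W$ satisfies $\p_tE+A_j(W)\p_{x_j}E=O(|\nabla W'||E|)$. Differentiate
\[
\int_{\cD_t}A_0(W)E\cdot E\ \prod_i(-\Psi_i)\,dx
\]
in time and integrate by parts. The terms in which a derivative falls on the weight have a nonpositive sum. Gr\"onwall's inequality gives $E=0$.
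\end{proof}

\begin{lem}\label{stab}
Let $W^a$ be smooth, with values in a small fixed neighbourhood of $\bar W$. Put
\[
R=\p_tW^a+A_j(W^a)\p_{x_j}W^a,\qquad b(t)=\sum_{1\le|\alpha|\le4}\|\p_{t,x}^\alpha W^a(t)\|_{L^\infty},
\]
and assume $b\le1$. Let $W$ be a smooth solution with $E=W-W^a\in C_tH^4$, and set
\[
\cE^2=\sum_{|\alpha|\le3}\int A_0(W)\,\p_x^\alpha E\cdot\p_x^\alpha E\,dx .
\]
As long as $\cE$ is small,
\[
|\cE'|\le C(b+\cE)\cE+C\|R\|_{H^3},
\]
where $C$ depends only on the system.
\end{lem}

\begin{proof}
We have
\[
\p_tE+A_j(W)\p_{x_j}E=-\big(A_j(W)-A_j(W^a)\big)\p_{x_j}W^a-R .
\]
Apply $\p_x^\alpha$ with $|\alpha|\le3$. By the Moser inequalities, the commutators and the derivatives of the first term on the right are bounded in $L^2$ by $C(b+\cE)\cE$. Now pair with $A_0(W)\p_x^\alpha E$, integrate by parts, and use $\|\p_{t,x}W\|_{L^\infty}\le C(b+\cE)$.
\end{proof}

\end{document}
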